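\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{statement}{\begin{quote}\centering\itshape}{\end{quote}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb C\mathsf P}
\newcommand{\T}{\mathsf T}
\newcommand{\Hy}{\mathsf H}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\pro}{\mathbf{Pro}}
\DeclareMathOperator{\aff}{\mathbf{Aff}}

\title{A single cluster structure for triple crossing diagram maps}
\author{Claude}
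\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affolter, George, Glick and Ramassamy attach a projective and an affine cluster structure to a triple crossing diagram (TCD) map. They show that the affine one is the projective structure of a hyperplane section, so that iterated sections yield a list of cluster structures. We prove that the members of this list are parts of a single cluster structure. For every minimal TCD, in every rank and with no genericity condition on the map, an explicit sequence of mutations leads from the projective structure to the affine one. The moduli space of TCD maps with a complete flag has a cluster chart from which the structures of all sections are reached by mutations. The same sequences show that the quiver of every reduced plabic graph admits a maximal green sequence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

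\section{Introduction}

A \emph{cluster structure} is a quiver with a variable at each vertex, taken together with everything obtained from it by \emph{mutation} \cite{FZ}. Cluster structures appear in positroid varieties, in discrete geometric dynamics and in embeddings of dimer models. Affolter, George, Glick and Ramassamy \cite{AGGR} traced these occurrences to one object, the \emph{triple crossing diagram map} or \emph{TCD map}. A TCD map $\T$ places a point of $\CP^d$ at each white vertex of a planar bipartite graph $G$ with trivalent black vertices, so that the three neighbors of every black vertex are distinct and collinear. As in \cite{AGGR}, our graphs are minimal. We write $B$ and $W$ for the sets of black and white vertices, and put $k=|W|-|B|$.

Such a map has a \emph{projective} cluster structure $\pro(\T)$, whose variables are multi-ratios attached to the faces. Given a hyperplane $\Hy$ that avoids its points, it also has an \emph{affine} cluster structure $\aff_\Hy(\T)$, whose variables are star-ratios attached to the white vertices. The main theorem of \cite{AGGR} states that
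\begin{equation}\label{eq:aggr}
 \aff_\Hy(\T)=\pro(\sigma_\Hy(\T)),
\end{equation}
provided that $d\ge2$ and $\T$ is \emph{1-generic}. Here the \emph{section} $\sigma_\Hy(\T)$ is the TCD map cut out on $\Hy$ by the lines of $\T$. Iterating gives up to $d+1$ cluster structures. Equation~\eqref{eq:aggr} identifies two descriptions of the same member of this list, but does not connect different members. The purpose of this paper is to connect them.

\subsection{From the projective to the affine cluster structure}

We first remove both hypotheses from \eqref{eq:aggr}. Every TCD map has a canonical lift to $\CP^{k-1}$, and this lift turns out to be 1-generic automatically (Theorem~\ref{th:section}). In particular, the identity extends to $d=1$, the case of t-embeddings. We then prove the following (Theorem~\ref{th:mutation}).

\begin{statement}
Unfreeze at most $k-1$ suitable boundary faces of the projective quiver, and mutate once at each mutable vertex in a suitable order. The resulting seed contains the affine cluster structure.
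\end{statement}

There is one mutation for each black vertex, and the mutated variable is a ratio of lengths on the corresponding line. The statement holds for every TCD map and every hyperplane avoiding its points, not only for generic ones.

\subsection{One cluster structure for all sections}

Our main result treats all sections at once (Theorem~\ref{th:main} and Corollary~\ref{cor:rank}).

\begin{statement}
The moduli space of rank $d$ TCD maps with a complete flag is birational to a cluster Poisson variety. The projective and affine cluster structures of all iterated sections are subseeds of its seeds.
\end{statement}

Any list of seeds can be placed side by side in a larger quiver. The content of the theorem is that the variables of the larger seed are \emph{coordinates} on the moduli space, so that every relation between the structures comes from mutations. We identify exactly the open set on which they are coordinates. It follows that the structures share a Poisson bracket and a positive part (Corollary~\ref{cor:positive}).

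\subsection{Maximal green sequences}

When all sections and inverse sections of a top-dimensional diagram are taken, our mutations fit together into a maximal green sequence. This has the following consequence (Theorem~\ref{th:green}).

\begin{statement}
The quiver of every reduced plabic graph, and hence every projective and every affine quiver, admits a maximal green sequence.
\end{statement}

Marsh and Scott \cite{MS} found such a sequence for the rectangles seed of the Grassmannian. Ford and Serhiyenko \cite{FS} deduced that all reduced plabic graphs have green-to-red sequences. That is a weaker property, and unlike the existence of a maximal green sequence it is invariant under mutation \cite{Mul}.

\subsection{Related work and limitations}

The closest earlier work is the thesis of Affolter \cite[\S4.5]{Aff}, and the idea of sweeping is his. He calls a TCD \emph{sweepable} if an additional strand can be pulled across it by local moves, and shows that this produces the section. He observes that the variables of the sections are then functions of the projective variables of a larger TCD map, for as long as the sections remain sweepable. Other diagrams are made sweepable there by marking additional points. Our theorems apply to every minimal TCD as it stands, introduce no parameters beyond the flag, and give a chart on the moduli space.

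On the level of graphs, the section is the shift by one or $T$-duality of \cite{Gal,PSW}. It is iterated in \cite{CLSW} to construct weaves, and is extended to weighted non-reduced graphs in \cite{Gal2}. Mutation sequences along weaves are studied in \cite{Miz}. The set systems used in Section~\ref{sec:green} are instances of the weak membranes of Danilov, Karzanov and Koshevoy \cite{DKK}.

Our cluster structure depends on choices, and we do not claim that it is unique. Minimality cannot simply be dropped (Remark~\ref{rem:nonminimal}). Finally, the flag has to be complete: we have not been able to prove the analogue for partial flags, which is stated in Remark~\ref{rem:partial}.

\subsection*{Organization of the paper}

Section~\ref{sec:background} fixes notation and states the results we quote. Section~\ref{sec:sweeps} constructs the order of the mutations. Section~\ref{sec:lift} removes the hypotheses from \eqref{eq:aggr}. Section~\ref{sec:mutation} treats one hyperplane, and Section~\ref{sec:flags} treats flags. Section~\ref{sec:green} concerns maximal green sequences.

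\section{Background}\label{sec:background}

In this section, we collect what we need about TCD maps, seeds, sections and plabic tilings. Our conventions are those of \cite{AGGR}.

\subsection{Graphs and weights}

A \emph{BTB graph} is a bipartite graph $G$ in a disk with trivalent black vertices and with $n$ boundary positions occupied by white vertices. One vertex may occupy several positions; this is the cactus of \cite{AGGR}. Joining each position to its vertex by a leg gives a plabic graph, and $G$ is \emph{minimal} if this plabic graph is reduced \cite{Pos}. Minimal BTB graphs are equivalent to minimal TCDs, and all our graphs are minimal. The three neighbors of a black vertex are then distinct, and so are the three faces around it. We denote the sets of interior white vertices and interior faces by $W^\circ$ and $F^\circ$.

The \emph{rank} of a TCD map is the dimension of the span of its points, and we always take this span as the target. Lifting the points to vectors $v_w$ gives a relation $\sum_w\mu(bw)v_w=0$ at each black vertex $b$. The \emph{weights} $\mu(bw)\in\C^*$ are unique up to \emph{gauge}, that is, up to rescaling at the vertices.

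A hyperplane $\Hy=\{h=0\}$ is \emph{generic} for $\T$ if it contains no point of $\T$. Normalizing $h(v_w)=1$ then puts the weights in \emph{affine gauge}, meaning that $\sum_w\mu(bw)=0$ for all $b$.

\subsection{Seeds}

A \emph{seed} is a quiver with a nonzero variable $X_v$ at each vertex. We encode a quiver as an element of an exterior square, with $u\wedge v$ standing for an arrow $u\to v$, and we put
\[
 \triangle(u,v,w)=u\wedge v+v\wedge w+w\wedge u .
\]
Mutation at $v$ adds an arrow $u\to w$ for each path $u\to v\to w$ and reverses the arrows at $v$. It inverts $X_v$. It multiplies $X_u$ by $1+X_v$ for each arrow $v\to u$, and by $(1+X_v^{-1})^{-1}$ for each arrow $u\to v$.

A \emph{subseed} is a full subquiver together with its variables. We often use that mutation at a vertex of a subseed commutes with passing to that subseed. A sequence of mutations is \emph{regular} at a point of the torus $(\C^*)^{N}$ of initial values if no variable equals $-1$ at the moment it is mutated. It maps its regular locus isomorphically onto the regular locus of the reversed sequence.

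\subsection{Projective and affine cluster structures}

Let the neighbors of a black vertex $b$ be $p,q,r$ in counterclockwise order, and let $f_p,f_q,f_r$ be the faces opposite to them. Put $\zeta_b(p)=-\mu(bq)/\mu(br)$, and define $\zeta_b(q)$ and $\zeta_b(r)$ cyclically. We also write $\zeta_b(f_p)=\zeta_b(p)$. The definitions of \cite[\S7]{AGGR} then read
\begin{align}
 \pro(\T)&:\quad \sum_b\triangle(f_p,f_q,f_r), & X_f&=-\prod_{b\text{ on }f}\zeta_b(f) &&(f\in F^\circ),\label{eq:pro}\\
 \aff_\Hy(\T)&:\quad \sum_b\triangle(p,r,q), & Y_w&=-\prod_{b\sim w}\zeta_b(w)^{-1} &&(w\in W^\circ).\label{eq:aff}
\end{align}
The second line is computed in affine gauge. We discard the frozen vertices, so these are seeds on $F^\circ$ and $W^\circ$. Two systems of weights are gauge equivalent exactly when they have the same $X_f$ for all $f\in F^\circ$.

\subsection{Sections}

Let $k\ge2$. If two consecutive positions are occupied by the same vertex, we first merge them. View each face of $G$ as a polygon on its white vertices, whose sides are the black vertices and boundary arcs on the face. The \emph{star graph} has a white vertex for each black vertex and each boundary arc of $G$. It has a black vertex for each face, joined to the sides of that face.

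A \emph{section} $\sigma(G)$ is obtained from the star graph in two steps. First triangulate each polygon; this splits its black vertex into a trivalent tree, with a white vertex for each diagonal. Then contract the black vertices of degree two. By Euler's formula $G$ has $|B|+n-k+1$ faces, so $\sigma(G)$ has $k-1$ more white than black vertices.

Each white vertex of $\sigma(G)$ is represented by a side or diagonal $uu'$, and $\sigma_\Hy(\T)$ sends it to $\T(u)\T(u')\cap\Hy$. The map $\T$ is \emph{1-generic} if any three white vertices of a face span a plane, and consecutive boundary vertices have distinct images.

\begin{theorem}[{\cite[\S8 and Theorem~9.1]{AGGR}}]\label{th:aggr}
The graph $\sigma(G)$ is a minimal BTB graph, and its interior faces correspond to $W^\circ$. If $\T$ is 1-generic of rank at least $2$ and $\Hy$ is generic for $\T$, then $\sigma_\Hy(\T)$ is a TCD map and \eqref{eq:aggr} holds.
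\end{theorem}

\subsection{Plabic tilings}\label{sec:tilings}

Call $G$ \emph{uniform} if it is a graph for the top positroid cell of $\operatorname{Gr}(k,n)$. Every minimal BTB graph becomes uniform after adding bridges at the boundary \cite{Pos}. Each bridge is a new black vertex, joined to two consecutive boundary vertices and to a new white vertex. Old black vertices on a common face remain on a common face, and interior vertices and faces keep their neighborhoods.

We write $Sa$ for $S\cup\{a\}$. The following facts about a uniform graph are due to Oh, Postnikov and Speyer \cite{OPS}; see also \cite{Gal}.
\begin{enumerate}
\item The faces are labeled by a maximal weakly separated collection of $k$-subsets of $[n]$, and every such collection occurs. The boundary faces are the cyclic intervals.
\item The white vertices are labeled by $(k-1)$-subsets, and the faces around $S$ have labels of the form $Sa$. At a black vertex the neighbors are $Za_1,Za_2,Za_3$ for some $Z$ and $a_1<a_2<a_3$. The opposite faces are $Za_2a_3$, $Za_1a_3$, $Za_1a_2$.
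\item Place the face $I$ at the point $\sum_{i\in I}(i,i^2)$. Attach to each vertex of $G$ the convex hull of the faces around it, which we call its \emph{tile}. The tiles form a tiling, dual to $G$, of the convex polygon spanned by the boundary faces. A white vertex of degree two, counting legs, gives a segment.
\end{enumerate}
No side of a tile is vertical. The vertices of a white tile lie on a convex parabola, so it has a single upper side. The vertices of a black triangle lie on a concave parabola, so it has a single lower side.

\section{Sweeps}\label{sec:sweeps}

In this section, we order the black vertices compatibly with both the white vertices and the faces.

\begin{definition}[Sweep]
A \emph{sweep} of $G$ is a total order on $B$ together with a neighbor $p(b)$ of each $b\in B$. Writing $f(b)$ for the face opposite to $p(b)$, we require:
\begin{enumerate}
\item[(S1)] $b$ is the first black neighbor of $p(b)$, and every interior white vertex is of the form $p(b)$;
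\item[(S2)] $b$ is the last black vertex on $f(b)$, and every interior face is of the form $f(b)$.
\end{enumerate}
\end{definition}

Condition (S1) alone amounts to an acyclic perfect orientation, as used in \cite[\S4]{AGGR}. What we need in addition is (S2).

\begin{proposition}\label{prop:sweep}
Every minimal BTB graph has a sweep.
\end{proposition}

\begin{proof}
A sweep restricts to a sweep when added bridges are removed, so we may assume that $G$ is uniform. Say that one black triangle is \emph{above} another if some vertical line meets the interiors of both, and meets the first one higher up. For convex polygons with disjoint interiors this relation has no cycles \cite{GY}. Order $B$ so that a triangle precedes all triangles below it. Let $p(b)$ be the white vertex across the lower side of $b$. In terms of labels,
\begin{equation}\label{eq:labels}
 p(b)=Za_2,\qquad f(b)=Za_1a_3 ,
\end{equation}
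so $f(b)$ is the vertex where the two upper sides of $b$ meet.

The triangle $b$ lies across the unique upper side of the tile of $p(b)$. The other neighbors of $p(b)$ lie across its lower sides, hence below $b$. If $w$ is interior, there is a black triangle $b$ across its upper side, and then $w=p(b)$. This proves (S1).

Near $f(b)$, the triangle $b$ is the region under its two upper sides. Every other triangle with this vertex is therefore above $b$. If $f$ is an interior face, the points just under $f$ lie in a tile in which two upper sides meet at $f$. This tile cannot be white, so $f=f(b)$ for some $b$. This proves (S2).
\end{proof}

From now on we fix a sweep, and name the neighbors $p,q,r$ of $b$ so that $p=p(b)$. The maps $b\mapsto p(b)$ and $b\mapsto f(b)$ are injective. The $k$ white vertices not of the form $p(b)$ are the \emph{sources}. They lie on the boundary, and every component of $G$ contains one. Put
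\[
 F^+=\{f(b):b\in B\}\supset F^\circ .
\]
If $G$ has $c$ components, then Euler's formula gives $|F^\circ|=|B|-k+c$. Hence
\begin{equation}\label{eq:count}
 |F^+\setminus F^\circ|=k-c .
\end{equation}

\begin{remark}
The sources need not be consecutive. For a skew quadrilateral in $\CP^3$ with a marked point on each side, no four consecutive boundary points are independent. For this reason we do not try to realize our mutations as local moves of a larger planar diagram.
\end{remark}

\section{Sections without genericity}\label{sec:lift}

In this section, we show that \eqref{eq:aggr} needs no hypothesis once the TCD map has been lifted.

For nonzero weights $\mu$, let $V(G,\mu)$ be the quotient of $\C^W$ by the relations at the black vertices. Let $v_w$ be the class of the basis vector of $w$. By (S1), the relation at $b$ expresses $v_{p(b)}$ through sources and vectors $v_{p(b')}$ with $b'<b$. So the sources form a basis, and $\dim V(G,\mu)=k$.

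\begin{lemma}\label{lem:lift}
For all nonzero weights, $w\mapsto[v_w]$ is a 1-generic TCD map of rank $k-1$. If $k\geq 2$, its section by a generic hyperplane spans that hyperplane.
\end{lemma}

The existence of this TCD map is known \cite[Theorem~7.8]{AGPR}. The point of the lemma is 1-genericity.

\begin{proof}
We use induction on $k$. If $k=1$ there are no black vertices, since the first one would be adjacent to two sources, and there is nothing to prove. Let $k\ge2$.

Suppose first that $\mu$ is in affine gauge, so that there is a linear form $h$ with $h(v_w)=1$ for all $w$. Attach the vector $v_q-v_r$ to each black vertex $b$, and attach the difference of its endpoints to each boundary arc. The difference of any two neighbors of $b$ is a multiple of $v_q-v_r$, with a nonzero factor determined by $\mu$. Summing the differences along the sides of each face therefore gives relations with nonzero weights on the star graph.

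Splitting and contracting turns these into nonzero weights $\mu^\star$ on $\sigma(G)$, with each diagonal carrying the difference of its endpoints. We obtain a linear map
\[
 V(\sigma(G),\mu^\star)\longrightarrow\ker h .
\]
It is onto, because $G$ together with its boundary arcs is connected. Both spaces have dimension $k-1$, so it is an isomorphism.

By induction, all vectors on $\sigma(G)$ are nonzero, and two neighbors of a black vertex of $\sigma(G)$ are independent. The first fact says that the neighbors of a black vertex of $G$ have distinct images, and so do consecutive boundary vertices. Any three vertices of a face form a triangle in some triangulation. The second fact, applied to the corresponding $\sigma(G)$, says that they span a plane. This proves the lemma in affine gauge.

For general $\mu$, it is enough to show that no $v_w$ vanishes, since a generic linear form then provides an affine gauge. Suppose otherwise, and let $b$ be the first black vertex with $v_{p(b)}=0$. Then $v_q$ and $v_r$ are dependent. Choose a linear form that is nonzero on the sources and on all $v_{p(b')}$ with $b'<b$. Rescale these vectors so that the form takes the value $1$ on them. The weights at the vertices $b'<b$ are now in affine gauge.

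Replace the weights at all $b'\ge b$ by $(1,1,-2)$. This does not change the expansions of $v_q$ and $v_r$ in the sources. But the new weights are in affine gauge, so $v_q$ and $v_r$ are independent by the first case. This is a contradiction.
\end{proof}

\begin{definition}[Lift]
Let $\T$ be a TCD map of rank $d$ with weights $\mu$. Its \emph{lift} $\hat\T$ is the TCD map of Lemma~\ref{lem:lift}. The vectors of $\T$ define a surjection $V(G,\mu)\to\C^{d+1}$, which exhibits $\T$ as a central projection of $\hat\T$. For a subspace $\Hy\subset\CP^d$, we write $\hat\Hy$ for its preimage, including the center.
\end{definition}

The \emph{maximal rank} is thus $k-1$, and a map of maximal rank is its own lift. When $k=2$, we regard the section of $\hat\T$ as the constant map on a graph with a single vertex.

\begin{theorem}\label{th:section}
Let $\T$ be any TCD map of rank $d\ge1$, and let $\Hy$ be generic for $\T$. Then $\sigma_{\hat\Hy}(\hat\T)$ is a TCD map of maximal rank, and
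\[
 \aff_\Hy(\T)=\pro(\sigma_{\hat\Hy}(\hat\T)).
\]
Whenever $\sigma_\Hy(\T)$ is defined, its lift is $\sigma_{\hat\Hy}(\hat\T)$.
\end{theorem}

\begin{proof}
The pairs $(\T,\Hy)$ and $(\hat\T,\hat\Hy)$ have the same weights in affine gauge. Hence they have the same affine cluster structure, and they induce the same weights $\mu^\star$ on $\sigma(G)$. For $k\ge3$, Lemma~\ref{lem:lift} allows us to apply Theorem~\ref{th:aggr} to $\hat\T$. For $k=2$ the graph $\sigma(G)$ has no interior face, so both seeds are empty.
\end{proof}

\section{The affine cluster structure as a mutation of the projective one}\label{sec:mutation}

In this section, we show that a sweep is a sequence of mutations.

Let $\Hy$ be generic for $\T$. In affine gauge, the weights at $b$ are proportional to
\[
 (\mu(bp),\mu(bq),\mu(br))=(-1-z_b,\ z_b,\ 1)
\]
for a unique $z_b\in\C\setminus\{0,-1\}$. Geometrically, $\T(p)-\T(r)=z_b(\T(q)-\T(p))$. We have
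\begin{equation}\label{eq:zeta}
 \zeta_b(p)=-z_b,\qquad \zeta_b(q)=(1+z_b)^{-1},\qquad \zeta_b(r)=1+z_b^{-1}.
\end{equation}
Let $\M_1$ be the space of pairs $(\T,\Hy)$, with $\T$ of maximal rank and $\Hy$ generic, modulo projective transformations. By Lemma~\ref{lem:lift}, the $z_b$ identify $\M_1$ with $(\C\setminus\{0,-1\})^B$.

\begin{definition}[Unfrozen projective seed]
The seed $\pro^+_\Hy(\T)$ has vertex set $F^+$. Its quiver and its variables $X_f$ are given by \eqref{eq:pro}, restricted to $F^+$ and evaluated in affine gauge. It contains $\pro(\T)$ as a subseed.
\end{definition}

\begin{theorem}\label{th:mutation}
Let $\T$ be any TCD map, and let $\Hy$ be generic for $\T$. Mutate $\pro^+_\Hy(\T)$ at the vertices $f(b)$ in the order of the sweep, renaming $f(b)$ as $p(b)$ once it has been mutated.
\begin{enumerate}
\item The variable at $f(b)$ equals $z_b$ when it is mutated. In particular, the sequence is regular.
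\item The subseed of the final seed on $W^\circ$ is $\aff_\Hy(\T)$.
\item The variables $X_f$, $f\in F^+$, map $\M_1$ isomorphically onto the regular locus of the sequence in $(\C^*)^{F^+}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $B$ with $\{1,\dots,|B|\}$ by the sweep. Let $R_t$ consist of the faces $f(b)$ with $b>t$ and the \emph{interior} vertices $p(b)$ with $b\le t$. We claim that after $t$ mutations the subseed on $R_t$ has the variables
\begin{equation}\label{eq:vart}
 X^{t}_f=-\prod_{b\text{ on }f,\ b>t}\zeta_b(f),\qquad
 Y^{t}_w=-\prod_{b\sim w,\ b\le t}\zeta_b(w)^{-1}
\end{equation}
and the quiver
\begin{equation}\label{eq:quivert}
 \omega_t=\sum_{b>t}\triangle(f_p,f_q,f_r)+\sum_{b\le t}\Big(\triangle(p,r,q)+f_q\wedge(p-r)+f_r\wedge(q-p)\Big).
\end{equation}
In each summand the letters refer to $b$, and symbols outside $R_t$ are set to zero. For $t=0$ the claim is the definition, and for $t=|B|$ it is (2).

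Assume the claim for $t-1$. Let $p,q,r$ now refer to $b=t$, and put $f=f_p$. By (S1), the vertex $p$ does not occur in $\omega_{t-1}$, and each of $q,r$ belongs to $R_{t-1}$ if it is interior. By (S2), each of $f_q,f_r$ belongs to $R_t$ if it is in $F^+$, and all other black vertices on $f$ precede $t$. In particular $X_f^{t-1}=-\zeta_t(p)=z_t$, which gives (1).

Next we find the arrows at $f$. Go counterclockwise around $f$, and let $w^-$ and $w^+$ be the white vertices before and after a black vertex. In terms of the letters of that black vertex, $(w^-,w^+)$ is $(r,q)$, $(p,r)$ or $(q,p)$, according as $f$ is its $f_p$, $f_q$ or $f_r$. So by \eqref{eq:quivert}, every black vertex on $f$ other than $t$ contributes $f\wedge(w^--w^+)$.

The sum of $w^--w^+$ over \emph{all} black vertices on $f$ telescopes. It vanishes if $f$ is interior. Otherwise it is a combination of boundary white vertices, and these are set to zero. The term of $t$ in this sum is $r-q$, so the other terms add up to $q-r$. Including the triangle of $t$, the part of $\omega_{t-1}$ that involves $f$ is
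\[
 f\wedge(f_q+q-f_r-r).
\]
The four symbols in the bracket are distinct. Thus $f$ has arrows to $f_q$ and $q$, and arrows from $f_r$ and $r$, as far as these vertices belong to $R_{t-1}$.

Mutation replaces this part by $p\wedge(f_r+r-f_q-q)+(f_r+r)\wedge(f_q+q)$. Adding the remaining side $f_q\wedge f_r$ of the triangle of $t$ gives
\[
 \triangle(p,r,q)+f_q\wedge(p-r)+f_r\wedge(q-p),
\]
as required for $\omega_t$. By \eqref{eq:zeta}, the new variable at $p$ is $z_t^{-1}=-\zeta_t(p)^{-1}$. The variables at $f_q$ and $q$ are multiplied by $1+z_t=\zeta_t(q)^{-1}$, and those at $f_r$ and $r$ by $(1+z_t^{-1})^{-1}=\zeta_t(r)^{-1}$. This is \eqref{eq:vart}, and the claim follows.

For (3), note that by (S2) and \eqref{eq:zeta}, the variable $X_{f(b)}$ is $z_b$ times a product of factors $(1+z_{b'})^{-1}$ and $1+z_{b'}^{-1}$ with $b'<b$. Given any point of $(\C^*)^{F^+}$, we can therefore solve uniquely for $z_1,z_2,\dots$ in turn, as long as none of them equals $-1$. The computation above shows that the solutions are the successive mutated variables. So a solution in $(\C\setminus\{0,-1\})^B$ exists exactly on the regular locus, and it depends regularly on the point.
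\end{proof}

\begin{example}
Let $G$ consist of two black vertices $1,2$ that share an interior white vertex $w=p(1)=r(2)$. This is the Menelaus configuration, and $k=3$. The quiver on $F^+$ is $f(2)\to f(1)$, and the two mutations are
\[
 \big(z_1,\ z_2(1+z_1^{-1})\big)\longmapsto\big(z_1^{-1},\ z_2\big)\longmapsto\big(z_1^{-1}(1+z_2^{-1})^{-1},\ z_2^{-1}\big).
\]
The first entry of the last pair is the star-ratio $Y_w$.
\end{example}

\begin{remark}\label{rem:nonminimal}
Parts (1) and (2) hold, with the same proof, for any non-minimal graph that has a sweep and has distinct neighbors and distinct faces at each black vertex. Some condition is needed for (3). If two black vertices share all three neighbors, then the two faces between them have $X_f=-1$ for every TCD map. Such variables cannot belong to a system of coordinates.
\end{remark}

\section{The cluster structure of a flag}\label{sec:flags}

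In this section, we prove the main theorem. Fix graphs $G_0=G,G_1,\dots,G_{k-1}$, each a section of the previous one, and fix a sweep of each.

\begin{definition}[Admissible flags]
Let $\T=\T_0$ have maximal rank, and let $1\le m\le k-1$. A flag $\CP^{k-1}=\Hy_0\supset\Hy_1\supset\dots\supset\Hy_m$ is \emph{admissible} if each $\Hy_{j+1}$ is a hyperplane of $\Hy_j$ that is generic for $\T_j$. Here $\T_{j+1}=\sigma_{\Hy_{j+1}}(\T_j)$, which is a TCD map of maximal rank on $G_{j+1}$ by Theorem~\ref{th:section}. Let $\M_m$ be the space of such maps $\T$ with an admissible flag, modulo projective transformations.
\end{definition}

The sources and $\Hy_1$ form a projective frame, so a point of $\M_m$ has no automorphisms. Hence $\M_{m+1}$ is an open subset of a projective bundle over $\M_m$.

\begin{theorem}\label{th:main}
Let $G$ be a minimal BTB graph and let $1\le m\le k-1$. There are a seed $\Sigma_0$ with
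\[
 N=|B|+\sum_{j=2}^m(k-j)
\]
vertices, whose variables are functions on $\M_m$, and a sequence of mutations $\Sigma_0\rightsquigarrow\Sigma_1\rightsquigarrow\dots\rightsquigarrow\Sigma_m$ with the following properties.
\begin{enumerate}
\item The variables of $\Sigma_0$ map $\M_m$ isomorphically onto the regular locus of the sequence in $(\C^*)^N$.
\item The seed $\Sigma_j$ contains $\pro(\T_j)$ as a subseed. For $j\ge1$, this subseed is $\aff_{\Hy_j}(\T_{j-1})$.
\item The passage from $\Sigma_j$ to $\Sigma_{j+1}$ consists of one mutation for each black vertex of $G_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $m=1$, this is Theorem~\ref{th:mutation} combined with Theorem~\ref{th:section}. Assume the theorem for some $m<k-1$, and let $c$ be the number of components of $G_m$.

\emph{Coordinates for the next hyperplane.} Fix a point $x\in\M_m$. Choose one white vertex in each component of $G_m$, and represent it by a pair of white vertices of $G_{m-1}$. Taking differences in the affine chart $\Hy_{m-1}\setminus\Hy_m$ gives lifts $u_1,\dots,u_c$ of the chosen points of $\T_m$. These lifts are canonical up to a common scalar. A generic hyperplane $\Hy_{m+1}=\{h=0\}$ of $\Hy_m$ therefore determines
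\[
 z\in(\C\setminus\{0,-1\})^{B(G_m)}\qquad\text{and}\qquad
 \rho=\big(h(u_a)/h(u_1)\big)_{a=2}^c\in(\C^*)^{c-1}.
\]
The interior face variables computed from $z$ are those of $\T_m$.

Conversely, every pair $(z,\rho)$ with this property comes from a unique $\Hy_{m+1}$. Indeed, the weights given by $z$ are gauge equivalent to those of $\T_m$. The gauge transformation is unique up to one scalar for each component, and it is monomial in the weights. After applying it, the lifts of the points of $\T_m$ satisfy relations in affine gauge. Since $\T_m$ has maximal rank, there is a unique linear form $h$ equal to $1$ on all of these lifts. Finally, $\rho$ fixes the $c$ scalars up to a common factor.

\emph{Enlarging the last seed.} The seed $\Sigma_m$ contains $\pro(\T_m)$, and so does $\pro^+_{\Hy_{m+1}}(\T_m)$. Glue the two along this common subseed, with no arrows between their remaining vertices. Then add $c-1$ isolated vertices carrying $\rho$. Call the result $\Sigma_m'$. Both glued seeds are subseeds of $\Sigma_m'$. By \eqref{eq:count} applied to $G_m$, the number of new vertices is
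\[
 (k-m-c)+(c-1)=k-(m+1).
\]

Apply the old sequence to $\Sigma_m'$ in reverse. This gives seeds $\Sigma'_{m-1},\dots,\Sigma'_0$. All these mutations take place at old vertices, so $\Sigma_j'$ contains $\Sigma_j$ as a subseed. Next apply the sweep of $G_m$ to $\Sigma_m'$, and call the result $\Sigma'_{m+1}$. These mutations take place inside the subseed $\pro^+_{\Hy_{m+1}}(\T_m)$. By Theorems~\ref{th:mutation} and~\ref{th:section}, the seed $\Sigma'_{m+1}$ contains $\aff_{\Hy_{m+1}}(\T_m)=\pro(\T_{m+1})$. This proves (2) and (3).

\emph{The chart.} By the first step, $\M_{m+1}$ is the space of triples $(x,z,\rho)$ such that $x$ and $z$ give the same variables on the interior faces of $G_m$. By induction, $x$ is equivalent to a choice of values for $\Sigma_m$ at which the reversed old sequence is regular. By Theorem~\ref{th:mutation}(3), $z$ is equivalent to a choice of values on $F^+(G_m)$ at which the sweep is regular. The condition on $x$ and $z$ says precisely that the two choices agree on the glued vertices.

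Hence the variables of $\Sigma_m'$ identify $\M_{m+1}$ with the locus in their torus where both sequences are regular. The reversed old sequence maps this locus isomorphically onto the regular locus of $\Sigma'_0\rightsquigarrow\dots\rightsquigarrow\Sigma'_{m+1}$. This proves (1).
\end{proof}

Maps of smaller rank are covered by treating the center of projection as the last member of the flag.

\begin{corollary}\label{cor:rank}
Let $1\le d\le k-1$ and $m=\min(d+1,k-1)$. Consider the space of rank $d$ TCD maps on $G$ with a complete flag in $\CP^d$, modulo projective transformations. It contains $\M_m$ as a dense open subset, and so is birational to the cluster Poisson variety of $\Sigma_0$. The projective and affine cluster structures of the map, and of all its iterated sections along the flag, are subseeds of the seeds $\Sigma_j$.
\end{corollary}

\begin{proof}
For $d=k-1$, this is Theorem~\ref{th:main}. Let $d<k-1$. A map of rank $d$ with a complete flag determines its lift and a flag $\hat\Hy_1\supset\dots\supset\hat\Hy_d\supset\hat\Hy_{d+1}$, where $\hat\Hy_{d+1}$ is the center of projection. It is recovered from these data by projecting. For each lift, admissibility is a nonempty open condition on the flag.

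Conversely, in an admissible flag $\Hy_2$ misses the line of every black vertex, because that line meets $\Hy_1$ in a single point of $\T_1$. So projecting from $\Hy_{d+1}\subset\Hy_2$ gives a TCD map of rank $d$. By Theorem~\ref{th:section}, the iterated sections of this map lift to the $\T_j$, and thus have the same cluster structures.
\end{proof}

A spider move is a mutation of $\pro(\T)$, and a resplit is a mutation of $\aff_\Hy(\T)$ \cite[\S7]{AGGR}. Both kinds of move are therefore mutations within the cluster structure of $\Sigma_0$.

\begin{corollary}\label{cor:positive}
\leavevmode
\begin{enumerate}
\item There is a Poisson bracket on $\M_m$ that restricts, for every $j$, to the cluster bracket of $\pro(\T_j)$.
\item There is a cell $\R_{>0}^N\subset\M_m$ of real configurations on which the variables of all the $\pro(\T_j)$ are positive. For each $j$, every positive assignment of the variables of $\pro(\T_j)$ is attained on this cell.
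\end{enumerate}
\end{corollary}

\begin{proof}
Mutations preserve the log-canonical bracket defined by the quiver. They are also regular and bijective on the positive orthant. The inverse of the chart in Theorem~\ref{th:main} is given by rational functions with real coefficients.
\end{proof}

\begin{remark}\label{rem:partial}
One may ask for more. Suppose that only $\T$ and $\Hy_j$ are recorded, and $\Hy_1,\dots,\Hy_{j-1}$ are forgotten. Does this smaller moduli space have a cluster structure containing both $\pro(\T_0)$ and $\pro(\T_j)$? Our mutated variables depend on the intermediate subspaces, and we leave the question open for $j\ge2$.
\end{remark}

\section{Maximal green sequences}\label{sec:green}

In this section, we concatenate the sweeps of a full tower of sections.

After a sequence of mutations, a vertex is \emph{green} if its $c$-vector is nonnegative, and \emph{red} if it is nonpositive. A \emph{maximal green sequence} mutates only at green vertices and ends with all vertices red. Its existence is not affected by reversing all arrows of the quiver. We use three known results.
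\begin{enumerate}
\item[(G1)] Suppose that the initial variables are rational functions of $\tau$ of negative degree. Then a vertex is green if its variable has negative degree, and red if its variable has positive degree. Indeed, the variable is the monomial given by the $c$-vector, times a Laurent monomial in $F$-polynomials \cite[Proposition~3.13]{FZ}. The $F$-polynomials have constant term $1$, and $c$-vectors are sign-coherent \cite{DWZ}.
\item[(G2)] Every quiver met along a maximal green sequence itself admits one. This follows from the rotation lemma of \cite{BHIT}.
\item[(G3)] If a quiver admits a maximal green sequence, then so does every full subquiver \cite{Mul}.
\end{enumerate}

\begin{theorem}\label{th:green}
The mutable part of the quiver of any reduced plabic graph admits a maximal green sequence. In particular, this holds for the projective and affine quivers of every minimal TCD.
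\end{theorem}

\begin{proof}
Deleting black lollipops and contracting and splitting vertices turns a reduced plabic graph into a minimal BTB graph $G$ with the same mutable quiver. Affine quivers are projective quivers of sections. So it suffices to treat the projective quiver of $G$. By (G3) and the addition of bridges, we may assume that $G$ is uniform, with $2\le k\le n-2$.

\emph{The tower.} By \cite[Theorem~1.2]{Gal}, the face labels of $G$ are the vertices at height $k$ of a fine zonotopal tiling of the three-dimensional cyclic zonotope. Let $\mathcal C_j$ be the set of vertices at height $j$. For $2\le j\le n-1$, the slice at height $j$ is dual to a uniform BTB graph with face labels $\mathcal C_j$ and white labels $\mathcal C_{j-1}$. Sweep this graph as in Proposition~\ref{prop:sweep}.

Call the complement of an interval of $[n]$ a \emph{co-interval}. The lower boundary of the plabic tiling consists of the intervals of size $j$, so these are the faces outside $F^+$. The sources are the white tiles along the upper boundary, which are the co-intervals of size $j-1$. Put
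\[
 \mathcal D_j=\mathcal C_j\cup\{\text{intervals of size}>j\}\cup\{\text{co-intervals of size}<j\}.
\]
Replacing $f(b)=Za_1a_3$ by $p(b)=Za_2$, in the order of the sweep, turns $\mathcal D_j$ into $\mathcal D_{j-1}$. By (S1) and (S2), the sets $Za_1$, $Za_3$, $Za_1a_2$ and $Za_2a_3$ are present at the time of each replacement. Altogether we pass from $\mathcal D_{n-1}$, the set of all co-intervals, to $\mathcal D_1$, the set of all intervals. Initial and final segments of $[n]$ are never replaced. We call the other sets \emph{active}.

\emph{Square moves.} Pad each $I\subset[n]$ to the $n$-subset $\bar I=I\cup[n+1,2n-|I|]$ of $[2n]$. The padded co-intervals belong to the \emph{rectangles collection} $\mathcal R$ of all $n$-subsets of the form $[1,a]\cup[b,c]$. This is a maximal weakly separated collection for $\operatorname{Gr}(n,2n)$.

After padding, each replacement has the form $Sac\mapsto Sbd$ with $a<b<c<d$, and $Sab$, $Sbc$, $Scd$, $Sad$ are present. It is therefore a square move, and thus a mutation in the cluster algebra of $\operatorname{Gr}(n,2n)$ \cite{Sco,OPS}. Let $Q$ be the full subquiver on the active sets. Our replacements, applied to $\mathcal R$, form a sequence of mutations of $Q$.

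The arrows at a label $I$ are the sides at $I$ that separate black from white in the plabic tiling. So they can be read off from any subcollection whose black and white polygons already cover a neighborhood of $I$. In particular, at the stage $\mathcal D_k$ the mutated quiver $Q$ contains the projective quiver of $G$ as a full subquiver, up to reversing all arrows. By (G2) and (G3), it remains to show that our sequence is a maximal green sequence of $Q$.

\emph{Degrees.} The ratios of Pl\"ucker coordinates
\[
 \hat y_I=\prod_{I\to J}\Delta_J\Big/\prod_{J\to I}\Delta_J
\]
mutate as the variables of a seed \cite[Proposition~3.9]{FZ}. We orient the arrows so that $\hat y_{Sac}=\Delta_{Sab}\Delta_{Scd}/(\Delta_{Sad}\Delta_{Sbc})$ at a square. Evaluate on the Vandermonde matrix, for which $\Delta_I=\prod_{i<i'\in I}(\tau^{i'}-\tau^{i})$.

Write $\langle u,v\rangle$ for the minor obtained from $I$ by removing $u$ and adding $v$. With $\phi(x)=\sum_{i\in I}\max(i,x)$, we have
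\[
 \deg\langle u,v\rangle=\deg\Delta_I+\phi(v)-\phi(u)+u-\max(u,v).
\]
In $\hat y_I$, the numerator and the denominator remove the same elements and add the same elements. So only the terms $-\max(u,v)$ contribute to its degree. There are three cases to compute.
\begin{itemize}
\item A vertex that is about to be mutated has
\[
 \hat y_{Sac}=\frac{\langle c,b\rangle\langle a,d\rangle}{\langle c,d\rangle\langle a,b\rangle},
\]
of degree $(d+b)-(c+d)=b-c<0$.
\item An active vertex of the initial seed is an interior label $I=[1,a]\cup[b,c]$ of $\mathcal R$. Its neighbors in $\mathcal R$ give
\begin{equation}\label{eq:rect}
 \hat y_I=\frac{\langle c,b-1\rangle\langle b,a+1\rangle\langle a,c+1\rangle}{\langle b,c+1\rangle\langle a,b-1\rangle\langle c,a+1\rangle},
\end{equation}
where factors cancel if $b=c$ or $b=a+2$. The degree is
\[
 \big((c+1)+(b-1)+c\big)-\big(c+b+(c+1)\big)=-1.
\]
\item An active vertex of the final seed is $I=[n+1,e]\cup[a,b]$ with $1<a\le b<n<e<2n$. It is an interior label of the rotation of $\mathcal R$ by $n$. All its neighbors there are padded intervals, so they are present in the final seed, and the arrows at $I$ are the same. Thus $\hat y_I$ is given by \eqref{eq:rect} with $(e,a,b)$ in place of $(a,b,c)$. The degree is
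\[
 \big((b+1)+e+(e+1)\big)-\big(b+(e+1)+e\big)=1.
\]
\end{itemize}
The initial variables of $Q$ have negative degree, so (G1) applies. It shows that every mutation takes place at a green vertex, and that all vertices of the final quiver are red.
\end{proof}

\end{document}
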